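\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\begin{document}

\title[Estimates of the operator absolute value]
{Elementary estimates of the operator absolute value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AP3} Aleksandrov and Peller strengthened an inequality of Kato to
$$
\big\|\,|S|-|T|\,\big\|\le C\|S-T\|\log\left(2+\log\frac{\|S\|+\|T\|}{\|S-T\|}\right),
$$
where $S$ and $T$ are arbitrary bounded Hilbert space operators, and proved that
the double logarithm cannot be improved. We give short elementary proofs of both facts.

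The inequality, with $C=12$, comes from one algebraic identity and repeated
bisection of the spectrum. Its sharpness comes from an explicit real matrix and
its transpose. Neither argument involves Schur multipliers, double operator
integrals or commutator moduli of continuity.

In the last section we deduce the estimate of \cite{AP3} for operator moduli of
continuity of functions concave on a ray.
\end{abstract}

\maketitle

\begin{center}
{\Large Contents}
\end{center}

\begin{enumerate}
\item[1.] Introduction \dotfill \pageref{intr}
\item[2.] The upper estimate \dotfill \pageref{upper}
\item[3.] The lower estimate \dotfill \pageref{lower}
\item[4.] An application to concave functions \dotfill \pageref{conc}
\item[] References \dotfill \pageref{bibl}
\end{enumerate}

\section{\bf Introduction}
\label{intr}

This paper is concerned with the behavior of the absolute value
$$
|S|\df(S^*S)^{1/2}
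$$
of a Hilbert space operator $S$ under perturbations that are small in the operator
norm. All operators below are bounded, and $\log$ is the natural logarithm.

McIntosh \cite{Mc} discovered that the commutator of $|A|$ with another operator
cannot be controlled by the corresponding commutator of a self-adjoint operator
$A$. Kato \cite{Ka} then proved that the map $S\mapsto|S|$ is not Lipschitz, and that
$$
\big\|\,|S|-|T|\,\big\|\le\frac2\pi\|S-T\|\left(2+\log\frac{\|S\|+\|T\|}{\|S-T\|}\right).
$$
Estimates in other unitarily invariant norms are due to Davies \cite{Da} and
Kosaki \cite{Ko}; for the matrix case see also \cite{Bh}.

The correct order of growth was found by Aleksandrov and Peller
\cite[Theorems 6.5--6.7]{AP3}; see also their survey \cite{AP4}. They showed that
\begin{equation}
\label{main}
\big\|\,|S|-|T|\,\big\|\le C\|S-T\|\log\left(2+\log\frac{\|S\|+\|T\|}{\|S-T\|}\right),
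\qquad S\ne T,
\end{equation}
and that this is sharp even for self-adjoint operators. Their proof, the only one
known to us, has several stages. Norms of absolutely convergent Fourier integrals
give bounds for the Schur multiplier $(x-y)/(x+y)$. These give operator Lipschitz
norms of $|x|$ on sets with a gap. Nets and commutator moduli of continuity then
lead to self-adjoint perturbations, and a dilation leads to general ones.

In \S\,\ref{upper} we prove \eqref{main} directly for general $S$ and $T$, using
only spectral projections and the polar decomposition. If the operators have norm
at most $a$ and differ by at most $\delta$, we cut $[0,a]$ into about
$\log(a/\delta)$ dyadic intervals and view $|S|-|T|$ as a block matrix. Passing to
the two diagonal halves of this matrix costs at most $4\delta$. After about
$\log\log(a/\delta)$ such steps only single blocks remain, and they have norm at
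most $4\delta$ as well.

In \S\,\ref{lower} we prove sharpness by writing down the matrices. Apart from two
exact identities, all that is needed is Hilbert's inequality.

Section \ref{conc}, which plays no role in these proofs, derives the estimate for
concave functions \cite[Theorem 8.8]{AP3}. The results of
\cite[\S\S\,9--11]{AP3} on general Lipschitz functions are a separate matter, and
we do not reprove them.

The individual devices that we use are classical. It is standard to treat $|S|-|T|$
as the solution of a Sylvester equation. The shift in the proof of
Lemma \ref{block} is the usual way to estimate such a solution when the spectra are
separated, as in \cite[\S\,5]{DK}, and the lemma itself replaces the multiplier
bound for nonoverlapping intervals in \cite[Theorem 4.1]{AP3}. Bisection is the
Rademacher--Menshov argument, familiar from the logarithmic bound for triangular
truncation \cite{KP}; the relevance of triangular truncation to the absolute value
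is known from \cite{Da} and \cite{Ko}. The comparison of $PK-KP$ with $PK+KP$ in
\S\,\ref{lower} goes back to \cite{Mc}. Testing it on the Hilbert kernel is also
a known idea, cf.\ \cite[Lemma 15]{Da} and \cite[Theorem 4.4]{AP3}, and so is the
passage from commutators to differences by means of a unitary operator,
cf.\ \cite[\S\,10]{AP1}. Our contribution is to apply these devices to the finite
difference $|S|-|T|$ itself, which removes all the intermediate stages.

\section{\bf The upper estimate}
\label{upper}

In this section we establish \eqref{main}. It is convenient to do so first in the
following form.

\begin{thm}
\label{dyadic}
Let $\delta>0$ and let $k$ be a nonnegative integer. If $\|S-T\|\le\delta$ and
$\|S\|,\|T\|\le2^{2^k}\delta$, then
$$
\big\|\,|S|-|T|\,\big\|\le4(k+1)\delta.
$$
\end{thm}

Put $P\df|S|$, $Q\df|T|$ and $D\df P-Q$. For an interval $J\subset[0,\infty)$, let
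$E_J$ and $F_J$ be the corresponding spectral projections of $P$ and $Q$. For two
intervals $J$ and $L$, put
$$
D_{J,L}\df E_JDF_L.
$$
One lemma takes care of both the diagonal and the off-diagonal blocks.

\begin{lem}
\label{block}
Suppose that $\|S-T\|\le\delta$, and that $J\subset[m,\infty)$ and $L\subset[0,2m]$
for some $m>0$. Then $\|D_{J,L}\|\le4\delta$ and $\|D_{L,J}\|\le4\delta$.
\end{lem}

\Pf Let $X\df S-T$, and let $S=UP$ and $T=VQ$ be the polar decompositions. Then
$$
PD+DQ=P^2-Q^2=S^*X+X^*T=PU^*X+X^*VQ,
$$
and so
$$
(P+mI)D=PU^*X+X^*VQ+D(mI-Q).
$$
Multiplying by $R\df E_J(P+mI)^{-1}$ on the left and by $F_L$ on the right, we get
$$
D_{J,L}=RP\,U^*XF_L+R\,X^*V\,QF_L+R\,D_{J,L}\,(mI-Q)F_L.
$$
By the spectral theorem,
$$
\|RP\|\le1,\qquad\|R\|\le\frac1{2m},\qquad\|QF_L\|\le2m,\qquad\|(mI-Q)F_L\|\le m.
$$
Therefore $\|D_{J,L}\|\le\delta+\delta+\frac12\|D_{J,L}\|$, which is the first
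inequality. Since $(D_{L,J})^*=-F_J(Q-P)E_L$, the second one follows by
interchanging $S$ and $T$. $\bl$

\medskip

{\bf Proof of Theorem \ref{dyadic}.} Put $\Delta_1\df[0,2\delta]$ and
$\Delta_j\df(2^{j-1}\delta,2^j\delta]$ for $j\ge2$. We show by induction on $l$ that
\begin{equation}
\label{ind}
\|D_{J,J}\|\le4(l+1)\delta
\quad\mbox{if $J$ is a union of $2^l$ consecutive intervals $\Delta_j$.}
\end{equation}

Let $l=0$. For $J=\Delta_1$ we have $\|D_{J,J}\|\le\|E_JP\|+\|QF_J\|\le4\delta$.
For $J=\Delta_j$ with $j\ge2$, apply Lemma \ref{block} with $L=J$ and
$m=2^{j-1}\delta$.

Let $l\ge1$. Split $J$ into a left part $L$ and a right part $M$, each made of
$2^{l-1}$ intervals $\Delta_j$. As an operator from $\Ran F_L\oplus\Ran F_M$ to
$\Ran E_L\oplus\Ran E_M$,
$$
D_{J,J}=\begin{pmatrix}D_{L,L}&0\\0&D_{M,M}\end{pmatrix}
+\begin{pmatrix}0&D_{L,M}\\D_{M,L}&0\end{pmatrix}.
$$
The norm of each summand is the larger of the norms of its two blocks. It is at
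most $4l\delta$ for the first summand by the inductive hypothesis, and at most
$4\delta$ for the second by Lemma \ref{block} with $m=\sup L$. This proves
\eqref{ind}.

Finally, $J=\Delta_1\cup\dots\cup\Delta_{2^k}=[0,2^{2^k}\delta]$ contains the
spectra of $P$ and $Q$, so $D_{J,J}=D$ for this $J$. $\bl$

\begin{thm}
\label{above}
Let $0<\delta\le a$. If $\|S\|,\|T\|\le a$ and $\|S-T\|\le\delta$, then
$$
\big\|\,|S|-|T|\,\big\|\le12\,\delta\log\left(2+\log\frac a\delta\right).
$$
In particular, \eqref{main} holds with $C=12$.
\end{thm}

\Pf Let $k$ be the least nonnegative integer with $a/\delta\le2^{2^k}$. Then
$$
2+\log\frac a\delta\ge2^{(k+1)/2}.
$$
This is clear for $k=0$. For $k\ge1$ it follows from
$\log(a/\delta)>2^{k-1}\log2>2^{k-2}$ and the inequality between the arithmetic and
geometric means. Now apply Theorem \ref{dyadic} and note that $8/\log2<12$. To get
\eqref{main}, take $a=\|S\|+\|T\|$ and $\delta=\|S-T\|$. $\bl$

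\medskip

{\bf Remark.} Suppose that only $n$ of the intervals $\Delta_j$ meet the spectrum
of $|S|$. Together with the gaps that they leave, on which $E_J=0$, they split
$[0,\infty)$ into at most $2n+1$ intervals. Bisecting this partition instead gives
$\big\|\,|S|-|T|\,\big\|\le4\big(1+\lceil\log_2(2n+1)\rceil\big)\delta$. This
contains the known logarithmic bound for $n\times n$ matrices, see \cite{Da} and
\cite{Bh}.

\section{\bf The lower estimate}
\label{lower}

Here we show that linear growth in $k$ really occurs in Theorem \ref{dyadic}, and
that it does so already for $T=S^*$.

\begin{thm}
\label{example}
For each positive integer $k$ there is a real $2^k\times2^k$ matrix $S$ such that
$$
\|S\|=2^{2^k},\qquad\|S-S^*\|\le2\pi,\qquad\big\|\,|S|-|S^*|\,\big\|\ge\frac k2.
$$
\end{thm}

\Pf Let $n=2^k$ and $P\df\operatorname{diag}(2,2^2,\dots,2^n)$. Let $H$ and $K$ be
the real skew-symmetric $n\times n$ matrices with entries
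$$
H_{jl}\df\frac1{j-l},\qquad K_{jl}\df\frac1{(j-l)(2^j+2^l)},\qquad j\ne l.
$$
Thus $PK+KP=H$. We have $\|H\|\le\pi$. This is Hilbert's inequality: $H$ is a
compression of multiplication by ${\rm i}(\pi-t)$ on $L^2(0,2\pi)$, written in the
basis of exponentials. Also,
$$
\|K\|^2\le\sum_{j,l}K_{jl}^2\le\frac14\sum_{j,l\ge1}2^{-j-l}=\frac14.
$$
Since $K^*=-K$, it follows that $\|I\pm K\|^2\le\frac54$ and
$\|(I\pm K)^{-1}\|\le1$, and that the Cayley transform $V\df(I+K)(I-K)^{-1}$ is an
orthogonal matrix. Put
$$
S\df PV.
$$
Then $\|S\|=2^n$, $|S|=V^*PV$ and $|S^*|=P$. From $V(I-K)=I+K$ and
$(I+K)V^*=I-K$ we obtain
\begin{align}
(I+K)(S-S^*)(I-K)&=(I+K)P(I+K)-(I-K)P(I-K)\nonumber\\
&=2(PK+KP),\label{plus}\\[.2cm]
(I+K)\big(|S|-|S^*|\big)(I-K)&=(I-K)P(I+K)-(I+K)P(I-K)\nonumber\\
&=2(PK-KP).\label{minus}
\end{align}
By \eqref{plus}, $\|S-S^*\|\le2\|H\|\le2\pi$.

The matrix $G\df PK-KP$ has zero diagonal, and for $d=|j-l|\ge1$,
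$$
G_{jl}=\frac{2^d-1}{2^d+1}\cdot\frac1d\ge\frac1{3d}.
$$
Evaluating its quadratic form at the unit vector $n^{-1/2}(1,\dots,1)$, we find that
$$
\|G\|\ge\frac2{3n}\sum_{d=1}^{n-1}\frac{n-d}d=\frac23\sum_{d=2}^{2^k}\frac1d\ge\frac k3.
$$
Hence, by \eqref{minus}, $\big\|\,|S|-|S^*|\,\big\|\ge\frac85\|G\|\ge\frac k2$. $\bl$

\medskip

Consequently, Theorem \ref{above} is sharp up to a numerical factor for all values
of $a$ and $\delta$, even in the self-adjoint case.

\begin{thm}
\label{below}
Let $0<\delta\le a$. There are real symmetric matrices $A$ and $B$ such that
$\|A\|+\|B\|\le a$, $\|A-B\|\le\delta$, and
$$
\big\|\,|A|-|B|\,\big\|\ge\frac\delta{40}\log\left(2+\log\frac a\delta\right).
$$
\end{thm}

\Pf Let $k$ be the largest nonnegative integer with $2^{2^k}\le\pi a/\delta$. Then
$\log(a/\delta)<2^{k+1}$, and so $\log(2+\log(a/\delta))\le k+2$. If $k=0$, the
scalars $A=\delta$ and $B=0$ will do. If $k\ge1$, take $S$ from
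Theorem \ref{example} and put
$$
A\df\frac\delta{2\pi}\begin{pmatrix}0&S^*\\S&0\end{pmatrix},\qquad
B\df\frac\delta{2\pi}\begin{pmatrix}0&S\\S^*&0\end{pmatrix}.
$$
Then $\|A\|+\|B\|=2^{2^k}\delta/\pi\le a$ and $\|A-B\|\le\delta$. Moreover,
$|A|=\frac\delta{2\pi}\big(|S|\oplus|S^*|\big)$ and
$|B|=\frac\delta{2\pi}\big(|S^*|\oplus|S|\big)$, whence
$$
\big\|\,|A|-|B|\,\big\|\ge\frac{k\delta}{4\pi}\ge\frac{(k+2)\delta}{12\pi}
\ge\frac{(k+2)\delta}{40}.\quad\bl
$$

\section{\bf An application to concave functions}
\label{conc}

In this section we use Theorem \ref{above} to estimate the {\it operator modulus of
continuity}
$$
\Omega_f(\delta)\df\sup\big\{\|f(A)-f(B)\|:~A=A^*,~B=B^*,~\|A-B\|\le\delta\big\}
$$
of a function $f$ concave on a ray. Admitting unbounded $A$ and $B$ would not change
this supremum, see \cite{AP2}. The symbol $\const$ stands for numerical constants.

\begin{thm}
\label{concave}
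Suppose that $f\in C(\R)$ is zero on $(-\infty,0]$, and is nondecreasing and concave
on $[0,\infty)$. Then
$$
\Omega_f(\delta)\le\const\,\mathcal J_f(\delta),\quad\mbox{where}\quad
\mathcal J_f(\delta)\df\int_e^\infty\frac{f(\delta t)\,dt}{t^2\log t},\quad\delta>0.
$$
\end{thm}

As in \cite[\S\,8]{AP3}, we build $f$ from the functions
$$
\varphi_s(t)\df\min\{\max\{t,0\},s\},\quad s>0.
$$
We need a lemma on $\varphi\df\varphi_1$.

\begin{lem}
\label{ramp}
For $0<\delta\le1$ we have
$\Omega_\varphi(\delta)\le\const\,\delta\log\big(2+\log\frac1\delta\big)$.
\end{lem}

\Pf Fix a nonnegative compactly supported $C^\infty$ function $\psi$ equal to $1$
on $[0,1]$, and put $g(x)\df\int_0^x\psi(t)\,dt$. The function $g$ is bounded and
nondecreasing, and $g(x)=x$ on $[0,1]$. Hence
$$
\varphi=\varphi\circ g=\frac12\big(|g|-|g-1|+1\big).
$$
Write $\psi(x)=\int_\R e^{{\rm i}tx}h(t)\,dt$ with $h\in L^1(\R)$, and put
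$M\df1+\sup|g|+\|h\|_{L^1}$. Let $A$ and $B$ be self-adjoint with
$\|A-B\|\le\delta$. Since $\|e^{{\rm i}tA}-e^{{\rm i}tB}\|\le|t|\delta$, we have
$$
\|g(A)-g(B)\|=\left\|\int_\R\frac{e^{{\rm i}tA}-e^{{\rm i}tB}}{{\rm i}t}\,h(t)\,dt\right\|
\le M\delta.
$$
Now apply Theorem \ref{above}, with $M$ and $M\delta$ in place of $a$ and $\delta$,
to the pair $g(A)$, $g(B)$ and to the pair $g(A)-I$, $g(B)-I$. $\bl$

\medskip

{\bf Proof of Theorem \ref{concave}.} First let $f=\varphi$. Because
$\varphi(\delta t)\ge\varphi(\delta)$ for $t\ge e$, we have
$\mathcal J_\varphi(\delta)\ge\const\min\{\delta,1\}$. For $\delta\le1/e$ we also have
$$
\mathcal J_\varphi(\delta)\ge\delta\int_e^{1/\delta}\frac{dt}{t\log t}
=\delta\log\log\frac1\delta.
$$
Comparing these bounds with Lemma \ref{ramp} for $\delta\le1$, and with the trivial
bound $\Omega_\varphi(\delta)\le1$ for $\delta\ge1$, we get
$\Omega_\varphi\le\const\,\mathcal J_\varphi$. The same constant works for every
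$\varphi_s$, since $\Omega_{\varphi_s}(\delta)=s\,\Omega_\varphi(\delta/s)$ and
$\mathcal J_{\varphi_s}(\delta)=s\,\mathcal J_\varphi(\delta/s)$.

In the general case we may assume that $\mathcal J_f(\delta)<\infty$. Then the right
derivative $f'_+$ decreases to $0$ at infinity. Thus $f'_+(t)=\mu((t,\infty))$,
$t>0$, for a positive measure $\mu$ on $(0,\infty)$, and
$f=\int\varphi_s\,d\mu(s)$. Let $A$ and $B$ be self-adjoint with
$\|A-B\|\le\delta$, and let $u$ be a unit vector. The spectral theorem and
Tonelli's theorem give
\begin{align*}
\big|\big((f(A)-f(B))u,u\big)\big|
&=\left|\int\big((\varphi_s(A)-\varphi_s(B))u,u\big)\,d\mu(s)\right|\\[.2cm]
&\le\const\int\mathcal J_{\varphi_s}(\delta)\,d\mu(s)=\const\,\mathcal J_f(\delta).
\end{align*}
As $f(A)-f(B)$ is self-adjoint, this bounds its norm. $\bl$

\medskip

{\bf Remark.} For $t\ge-a$ we have $|t|=t+2\varphi_a(-t)$. Therefore
Lemma \ref{ramp} also shows that, for self-adjoint $A$ and $B$,
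Theorem \ref{above} holds with a larger constant under the one-sided assumption
$A,B\ge-aI$. This is the upper estimate in \cite[Theorem 6.4]{AP3}.

\end{document}
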